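\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
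\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title[Lifts of Bianchi modular forms]{Theta Lifts of Bianchi Modular Forms via a Single Fourier Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Demb\'el\'e, Pacetti and \c{S}eng\"un proved that a tempered Bianchi newform of even weight and trivial character, if it is not Galois-invariant, lifts to a holomorphic paramodular Siegel newform. We give a simpler proof. The hard point is the non-vanishing of a theta lift with prescribed local components. We read this off from one Fourier coefficient, using the Hecke operators of $\PGL_2/\Q$ at one prime to relate a period over the diagonal torus to the Asai $L$-function at $s=1$. This short argument replaces the doubling method, the Siegel--Weil formula or the trace formula, on one of which each earlier proof depends.
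\end{abstract}

\maketitle

\section{\bf Introduction}

One direction of the Paramodularity Conjecture of Brumer and Kramer \cite{BK} reads as follows.

\begin{conj}\label{conj}
Every abelian surface $B/\Q$ of conductor $N$ with $\End_\Q(B)=\Z$ has the same $L$-function as some Siegel newform of genus $2$, weight $2$ and paramodular level $N$.
\end{conj}

Cases of the conjecture can be obtained by lifting modular forms from quadratic fields. Johnson-Leung and Roberts \cite{JLR} constructed the lift for real fields. For imaginary fields it is the main theorem of Berger, Demb\'el\'e, Pacetti and \c{S}eng\"un \cite[Theorem~4.1]{BDPS}, restated below as Theorem~\ref{thm:main}. They use the theta correspondence between $\GO(3,1)$ and $\GSp_4$. The difficulty is to produce a \emph{non-zero} lift which is holomorphic at infinity and generic at every prime. Such a lift has no global Whittaker coefficient by which it could be detected.

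We know of three earlier ways around this difficulty. The proof in \cite{BDPS} quotes a theorem of Takeda \cite{Ta09}, which extends work of B\"ocherer and Schulze-Pillot \cite{BS} and Roberts \cite{Ro01}. That theorem is proved by lifting to larger symplectic groups and studying the poles of doubling zeta integrals, including the ramified and archimedean ones. A second way is the Rallis inner product formula \cite{GI,GQT}, which here needs the second term identity in the regularised Siegel--Weil formula. Namikawa \cite{Na} has made it explicit in special cases. A third way is the trace formula, used by Chan \cite{Ch} under local hypotheses, and by Mok \cite{Mok} through Arthur's classification.

Our goal is to prove the non-vanishing by an argument on $\PGL_2/\Q$. One Fourier coefficient of the lift of a Bianchi form $f$ is built from the period of $f$ over the diagonal torus of $\PGL_2/\Q$. We restrict $f$ to that group and apply Hecke operators of growing degree. In the limit the period becomes the value at $1$ of the Asai $L$-function, multiplied by a sum of two products of local integrals. Since $f$ is not Galois-invariant, one product can be killed at an auxiliary prime. The other can be made non-zero under all the required local conditions.

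Testing such lifts on a Fourier coefficient goes back to Yoshida \cite{Yo} and to Harris, Soudry and Taylor \cite{HST}, who reduce non-vanishing to that of a twisted central $L$-value. Coefficients of the kind we use are studied in \cite{Na}. Isolating an Eisenstein contribution with Hecke operators is the idea of the Manin--Drinfeld theorem \cite{Dr}. The term that survives is of the kind called degenerate in spectral identities for moments of $L$-functions \cite{MV}. We have not found these ideas combined to prove the theorem.

Apart from the basic theory of $\GL_2$ and of the Weil representation, we quote three things: the local theta correspondence, the local theory of paramodular newforms, and Shahidi's theorem that the Asai $L$-function has no zero at $1$. The proof in \cite{BDPS} also uses all three, the last one inside Takeda's theorem.

Sections~\ref{sec:bianchi} and~\ref{sec:siegel} fix notation. In Section~\ref{sec:lift} we deduce the lifting theorem from the non-vanishing of a period, which we prove in Section~\ref{sec:period}.

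\section{\bf Background on Bianchi modular forms}\label{sec:bianchi}

\subsection{The representation $\pi$}
Let $K$ be an imaginary quadratic field of discriminant $D$, with conjugation $x\mapsto\bar x$. We write $\A$ for the ad\`eles of $\Q$ and $v$ for a place of $\Q$. We put $K_v=K\otimes\Q_v$, and $[H]=H(\Q)\backslash H(\A)$ for a group $H/\Q$. In $G=\PGL_2$ let
\[
a(t)=\mat t001,\qquad n(x)=\mat 1x01,\qquad w=\mat0110 .
\]
Groups act on functions by right translation. At infinity we use smooth vectors and continuous maps. A non-zero continuous map stays non-zero on the underlying Harish-Chandra modules, since these are dense.

Throughout, $\pi$ is a tempered cuspidal automorphic representation of $\GL_2(\A_K)$ of level $\gN$ and trivial central character which is not Galois-invariant. We assume that it has even weight $k\ge2$, meaning that $\pi_\infty$ has $L$-parameter
\[
z\mapsto\diag\big((z/|z|)^{k-1},(z/|z|)^{1-k}\big).
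\]
Put $N=D^2\,\mathrm N_{K/\Q}(\gN)$. Write $\pi=\bigotimes_v\pi_v$, where $\pi_v$ is a representation of $G(K_v)$. We call $\pi_v$ \emph{distinguished} if it has a non-zero $G(\Q_v)$-invariant linear form.

At an inert prime not dividing $N$, the representation $\pi_v$ is Galois-invariant. By strong multiplicity one there is therefore a split prime $p_0$ with $\pi_{p_0}=\pi'\otimes\pi''$ and $\pi'\not\cong\pi''$. We fix such a prime. As $\pi''$ is self-dual,
\begin{equation}\label{eq:p0}
\pi_{p_0}\ \text{is neither Galois-invariant nor distinguished.}
\end{equation}

\subsection{Whittaker models}
Let $\psi$ be the standard character of $\A/\Q$. The character $\psi_K(x)=\psi(\Tr(x/\sqrt D))$ of $\A_K/K$ is trivial on $\A$ and satisfies $\psi_K(\bar x)=\psi_K(-x)$. We realise $\pi_v$ in its $\psi_K$-Whittaker model and set
\[
Z_v(s,W)=\int_{\Q_v^\times}W(a(t))\,|t|^s\,d^\times t,\qquad \beta_v(W)=Z_v(0,W).
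\]
Temperedness gives $W(a(t))\ll|t|^{1-\epsilon}$ near $t=0$. So the integral converges for $s>-1$, and it is continuous in $s$ and $W$. The form $\beta_v$ is invariant under $a(t)$ and $n(x)$ for $t\in\Q_v^\times$ and $x\in\Q_v$.

Suppose that $\pi_v$ is Galois-invariant, as it is for $v=\infty$. A \emph{reflection} of $\pi_v$ is an operator $r_v$ such that $r_v^2=1$ and $r_v\pi_v(g)=\pi_v(w\bar gw)r_v$. The formula $(r_vW)(g)=\pm W(a(-1)\bar gw)$ gives two reflections, and by Schur's lemma there are no others. Hence
\begin{equation}\label{eq:refl}
\beta_v(r_vW)=\pm\beta_v(wW).
\end{equation}

\subsection{Periods and the Asai $L$-series}
For a rapidly decreasing function $\Phi$ on $[G]$ and $s>0$, define
\begin{align*}
\ell(\Phi)&=\int_{\Q^\times\backslash\A^\times}\Phi(a(t))\,d^\times t,\\
Z(s,\Phi)&=\int_{\Q^\times\backslash\A^\times}\int_{\Q\backslash\A}\Phi(n(x)a(t))\,|t|^s\,dx\,d^\times t .
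\end{align*}
We apply these to $f\in\pi$ by restricting $f$ to $G(\A)$.

Let $f(g)=\sum_{\alpha\in K^\times}W(a(\alpha)g)$ with $W=\prod_vW_v$. Let $\Sigma$ be a finite set of places, containing $\infty$ and the primes dividing $N$, outside which $W_v$ is spherical with $W_v(1)=1$. The integral over $x$ retains exactly the terms with $\alpha\in\Q^\times$. Unfolding gives Asai's Dirichlet series \cite{As,Fl}:
\begin{equation}\label{eq:asai}
Z(s,f)=\prod_vZ_v(s,W_v)=\frac{L^\Sigma(1+s,\As\pi)}{\zeta^\Sigma(2+2s)}\prod_{v\in\Sigma}Z_v(s,W_v).
\end{equation}
By temperedness, everything here converges absolutely for $s>0$.

\begin{thm}[{Shahidi \cite[Theorem~5.1]{Sh}}]\label{thm:shahidi}
The function $L^\Sigma(s,\As\pi)$ continues meromorphically and has no zero at $s=1$.
\end{thm}

\section{\bf Background on Siegel modular forms}\label{sec:siegel}

We keep the normalisations of \cite[Section~3]{BDPS}, and write $\nu$ for similitude factors. Let $\kappa=\Sym^{k-2}\otimes\det^2$. Forms of weight $(k,2)$ and paramodular level $N$ are the holomorphic functions on the Siegel upper half space of genus $2$ which are fixed by the paramodular group of level $N$ under the action
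\[
(F|\gamma)(Z)=\nu(\gamma)^{(k+2)/2}\kappa(cZ+d)^{-1}F(\gamma Z),\qquad\gamma=\mat abcd .
\]
The Hecke operators $T(p)$ and $T(1,p,p,p^2)$ are the double coset operators of $\diag(1,1,p,p)$ and $\diag(p,1,p,p^2)$, multiplied by $p^{(k-4)/2}$ and $p^{k-4}$ respectively. Let $\lambda_p,\mu_p$ be their eigenvalues on a newform $F$, and let $\epsilon_p$ be its Atkin--Lehner eigenvalue. With $Y=p^{-s}$, the inverse of the spinor Euler factor $L_p(s,F)$ is
\begin{align*}
&1-\lambda_pY+(p\mu_p+p^{k-1}+p^{k-3})Y^2-p^{k-1}\lambda_pY^3+p^{2k-2}Y^4&&(p\nmid N),\\
&1-(\lambda_p+p^{k/2-2}\epsilon_p)Y+(p\mu_p+p^{k-1})Y^2+\epsilon_pp^{3k/2-2}Y^3&&(p\,\|\,N),\\
&1-\lambda_pY+(p\mu_p+p^{k-1})Y^2&&(p^2\mid N).
\end{align*}
We put $\Lambda(s,F)=(2\pi)^{-2s}\Gamma(s)^2\prod_pL_p(s,F)$.

\section{\bf Theta lifts of Bianchi modular forms}\label{sec:lift}

Write $L(\cdot)$ for $L$-parameters; for $\GSp_4(\Q_p)$ these are defined in \cite{GT}. The representation
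\[
\rho_v=\bigoplus_{u\mid v}\Ind_{W'_{K_u}}^{W'_{\Q_v}}L(\pi_u),
\]
with its induced symplectic form, is a tempered parameter with values in $\Sp_4(\C)$. For a prime $p$, let $\Pi_p$ be the unique generic member of the $L$-packet of $\rho_p$. Let $\Pi_\infty$ be the holomorphic limit of discrete series of $\GSp_4(\R)$ with trivial central character and Harish-Chandra parameter $(k-1,0)$. It has lowest weight $(k,2)$ and $L$-parameter $\rho_\infty$ (see \cite{Sc}). Finally, let $\eta$ be the quadratic character of $K/\Q$, and write
\[
L_p(s,\pi)^{-1}=\prod_{\p\mid p}L(s,\pi_\p)^{-1}=1-A_pp^{-s}+B_pp^{-2s}-\cdots .
\]

\begin{thm}\label{thm:main}
Let $\pi$ be a tempered cuspidal automorphic representation of $\GL_2(\A_K)$ of level $\gN$, even weight $k\geq2$ and trivial central character, which is not Galois-invariant. Then $\Pi=\bigotimes'_v\Pi_v$ is a cuspidal automorphic representation of $\GSp_4(\A)$. Thus $\Pi$ has trivial central character, is generic at every prime, is a holomorphic limit of discrete series of parameter $(k-1,0)$ at infinity, and satisfies $L(\Pi_v)=\rho_v$ for all $v$.

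It gives rise to a Siegel newform $F$ of weight $(k,2)$ and paramodular level $N=D^2\,\mathrm N_{K/\Q}(\gN)$. For every prime $p$, with $e=\mathrm{val}_p(N)$ and Kronecker's $\delta$, we have
\begin{gather}
L_p\big(s+\tfrac{k-1}2,F\big)=L_p(s,\pi),\qquad
\epsilon_p=\eta_p(-1)\prod_{\p\mid p}\epsilon(\tfrac12,\pi_\p),\label{eq:euler}\\
\lambda_p=p^{(k-1)/2}A_p-\delta_{e,1}\,p^{k/2-2}\epsilon_p,\qquad
\mu_p=p^{k-2}(B_p-1)-\delta_{e,0}\,p^{k-4}.\label{eq:hecke}
\end{gather}
Moreover, $\Lambda(k-s,F)=\big(\prod_{p\mid N}\epsilon_p\big)N^{s-k/2}\Lambda(s,F)$.
\end{thm}

We shall deduce this from the following statement about $\GL_2$, which is proved in Section~\ref{sec:period}.

\begin{thm}\label{thm:period}
Let $S$ consist of $\infty$ and of finitely many primes at which $\pi_v$ is Galois-invariant but not distinguished. Choose any reflection $r_v$ of $\pi_v$ for each $v\in S$. Then some $f\in\pi$ is fixed by all the $r_v$ and satisfies $\ell(f)\ne0$.
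\end{thm}

\subsection{The local correspondence}
Let $X$ be the space of Hermitian $2\times2$ matrices over $K$, with the quadratic form $-\det$ of signature $(3,1)$. The group $\GSO(X)$ consists of the maps $x\mapsto t\,gx\bar g^{\,\mathrm t}$, with $t$ a scalar and $g\in\mathrm{Res}_{K/\Q}\GL_2$. Sending such a map to the class of $g$, we regard $\pi$ as a space of cusp forms on $\GSO(X)(\A)$, and $\pi_v$ as a representation of $\GSO(X)(\Q_v)$.

The isometry $r(x)=w\bar xw$ interchanges the diagonal entries of $x$ and fixes the others. We have $\GO(X)=\GSO(X)\rtimes\langle r\rangle$, and conjugation by $r$ sends $g$ to $w\bar gw$. Let $\mathcal E_v$ be the set of irreducible summands of the representation of $\GO(X)(\Q_v)$ induced from $\pi_v$. If $\pi_v$ is not Galois-invariant, $\mathcal E_v$ has one element. Otherwise it consists of the two extensions of $\pi_v$, in which $r$ acts by the two reflections.

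Let $\omega$ be the Weil representation of
\[
R=\{(g,h)\in\GSp_4\times\GO(X):\nu(g)=\nu(h)\}
\]
on Schwartz functions on $X^2$, as in \cite{Ro01}. Let $R^0$ be the subgroup where $h\in\GSO(X)$. An isometry $h$ sends $\varphi$ to $\varphi\circ h^{-1}$. The element $u(b)=\mat1b01$ of $\Sp_4$ multiplies $\varphi(y)$ by $\psi(\Tr(bQ(y)))$, where $Q(y)$ is the Gram matrix of $y=(y_1,y_2)$.

A \emph{lift} of $\tau\in\mathcal E_v$ is an irreducible admissible representation of $\GSp_4(\Q_v)$ which receives a non-zero $R(\Q_v)$-map from $\omega_v\otimes\tau$. We need the following local facts.

\begin{thm}\label{thm:local}\leavevmode
\begin{enumerate}
\item[(i)] For every $v$, some $\tau_v\in\mathcal E_v$ has $\Pi_v$ as its unique lift.
\item[(ii)] For finite $v$, every lift of an element of $\mathcal E_v$ has $L$-parameter $\rho_v$.
\item[(iii)] If $v$ is finite and $\pi_v$ is Galois-invariant and distinguished, then only one element of $\mathcal E_v$ has a lift.
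\end{enumerate}
\end{thm}

At finite places, (i) and (ii) are due to Roberts \cite[Theorem~1.8 and Section~4]{Ro01}, whose packets are shown in \cite{GT} to be those of the local Langlands correspondence. Part (iii) is contained in the main theorem of \cite{Ro99}; see also \cite[Section~3]{Ro01}. For (i) at infinity see \cite[Lemma~12]{HST} and \cite{Pa}, with \cite[Lemma~4.2]{Ta09} for uniqueness. These sources differ in their conventions about contragredients. This is immaterial, since central characters are trivial, $\Pi_v$ is self-dual and duality preserves $\mathcal E_v$.

\subsection{Proof of Theorem~\ref{thm:main}}
We proceed in four steps:
\begin{enumerate}
\item[(a)] every theta lift of $\pi$ from $\GSO(X)$ is cuspidal;
\item[(b)] some theta lift formed from reflection-invariant data is non-zero;
\item[(c)] this forces $\Pi$ to occur among the cusp forms;
\item[(d)] the local newforms in $\Pi$ give $F$.
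\end{enumerate}

Let $\varphi$ be a Schwartz function on $X(\A)^2$ and let $f\in\pi$. For $(g,h_0)\in R^0(\A)$ put
\[
\theta(\varphi\otimes f)(g)=\int_{[\SO(X)]}\ \sum_{y\in X(\Q)^2}\big(\omega(g,hh_0)\varphi\big)(y)\,f(hh_0)\,dh .
\]
This converges absolutely, because $f$ decreases rapidly, and it does not depend on $h_0$. As usual, we extend it by left invariance under $\GSp_4(\Q)$, and then by zero, to all of $\GSp_4(\A)$. The result is smooth, of uniform moderate growth and invariant under the centre. The map $\theta$ is $R^0(\A)$-equivariant.

\medskip
(a) This is the standard computation of constant terms (compare \cite[Lemma~5]{HST}). By equivariance it suffices to evaluate them at $g=1$.

The $\SO(X)(\Q)$-orbit of a pair $y$ contributes an integral of periods of translates of $f$ over the stabiliser $H_y$. These periods vanish if $y_1,y_2$ are linearly dependent. Indeed, if they span an isotropic line, then $H_y$ contains the unipotent radical of a Borel subgroup as a normal subgroup, and $f$ is cuspidal. Otherwise they span $0$ or an anisotropic line. The stabiliser of $\sqrt D\mat01{-1}0$ maps isomorphically onto $G$, and $\GSO(X)(\Q_{p_0})$ is transitive on anisotropic vectors since $p_0$ splits. So the image of $H_y(\Q_{p_0})$ contains a conjugate of $G(\Q_{p_0})$, and \eqref{eq:p0} applies.

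The Siegel constant term involves only the pairs with $Q(y)=0$. These are dependent because $X$ has Witt index $1$, so this constant term vanishes.

The unipotent radical of the Klingen parabolic is generated by the $u(b)$ with $b_{11}=0$ and by elements which substitute $(y_1+sy_2,y_2)$ for $y$. Integrating over the former leaves the pairs with $y_2$ isotropic and $y_1\perp y_2$, and we may discard the dependent ones. For fixed $y_2\neq0$, summing over $y_1$ and integrating over $s\in\Q\backslash\A$ gives
\[
\sum_{0\ne y_1\in y_2^\perp/\Q y_2}\ \int_\A\varphi\big(h^{-1}(y_1+sy_2),h^{-1}y_2\big)\,ds .
\]
The unipotent radical of the stabiliser of $y_2$ acts trivially on $y_2^\perp/\langle y_2\rangle$. Hence this function of $h$ is left invariant under its adelic points. On unfolding the sum over $y_2$ we therefore meet a constant term of $f$, which is zero.

\medskip
(b) Let $S$ consist of $\infty$ and of the primes $v\mid N$ at which $\pi_v$ is Galois-invariant but not distinguished. For $v\in S$, let $r_v$ be the action of $r$ in the representation $\tau_v$ of Theorem~\ref{thm:local}(i). By Theorem~\ref{thm:period} there is an $f\in\pi$ which is fixed by these $r_v$ and has $\ell(f)=1$.

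Let $x=(x_1,x_2)$ be a basis of the plane of matrices in $X(\Q)$ with zero diagonal. It is fixed by $r$. Its stabiliser $H_x$ in $\SO(X)$ is the split torus of maps $z\mapsto t^{-1}a(t)za(t)$, so the period over $H_x$ is $\ell$. By Witt's theorem and Hilbert's Theorem~90, the map $h\mapsto h^{-1}x$ identifies $H_x\backslash\SO(X)$ with the closed subvariety $\{y:Q(y)=Q(x)\}$ of $X^2$. The identification holds on rational points and is a homeomorphism on adelic points. The Fourier coefficient of $\theta(\varphi\otimes f)$ of index $Q(x)$, evaluated at $g=1$, is therefore
\begin{equation}\label{eq:coeff}
\int_{H_x(\A)\backslash\SO(X)(\A)}\varphi(h^{-1}x)\,\ell(hf)\,dh .
\end{equation}
By continuity, $\ell(hf)$ has positive real part when $h^{-1}x$ is near $x$. Take $\varphi\ge0$ with $\varphi(x)>0$ and with sufficiently small support. As $r$ fixes $x$, we can also take $\varphi$ invariant under $r$ at each place of $S$. Then \eqref{eq:coeff} is non-zero, so $\theta(\varphi\otimes f)\ne0$.

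\medskip
(c) The operators $\omega_v(1,r)\otimes r_v$, for $v\in S$, generate a finite group $E$ acting on $\omega\otimes\pi$. Put $\theta'=\sum_{\iota\in E}\theta\circ\iota$. Conjugation by $E$ preserves $R^0(\A)$ and does not change the $\GSp_4$-coordinate. So $\theta'$ is equivariant for $R^0(\A)$, and also for $R(\Q_v)$ acting through $\omega_v\otimes\tau_v$ when $v\in S$. It is non-zero because $E$ fixes the vector $\varphi\otimes f$ of step (b).

By (a), the image of $\theta'$ has non-zero projection to some irreducible cuspidal representation $\Pi'$ with trivial central character. Fix suitable vectors, and a suitable linear form on $\Pi'$, at the places other than $v$. This yields a non-zero $R^0(\Q_v)$-map $\omega_v\otimes\pi_v\to\Pi'_v$. By Frobenius reciprocity, $\Pi'_v$ is a lift of an element of $\mathcal E_v$. There are three cases.
\begin{itemize}
\item If $v\in S$, the map is $R(\Q_v)$-equivariant, so $\Pi_v'$ is a lift of $\tau_v$.
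\item If $v\mid N$ and $v\notin S$, then either $\mathcal E_v=\{\tau_v\}$ or Theorem~\ref{thm:local}(iii) applies. Again $\Pi'_v$ is a lift of $\tau_v$.
\item If $v$ is a prime not dividing $N$, then $\rho_v$ is unramified and tempered. Its packet is a single irreducible principal series, and it contains $\Pi'_v$ by Theorem~\ref{thm:local}(ii).
\end{itemize}
In every case $\Pi'_v\cong\Pi_v$. Thus $\Pi$ is cuspidal automorphic.

\medskip
(d) This step is the same as in \cite{JLR,BDPS}. We use the following local result, proved in \cite{RS} and \cite[Proposition~4.2]{JLR}. The least paramodular level at which $\Pi_p$ has a fixed vector is the conductor of $\rho_p$, namely $p^{\mathrm{val}_p(N)}$. The fixed vectors of that level form a line. The Hecke and Atkin--Lehner eigenvalues on this line, normalised as in Section~\ref{sec:siegel}, satisfy \eqref{eq:euler}.

Take the tensor product of these lines with the lowest $\mathrm U(2)$-type of $\Pi_\infty$. Under the usual dictionary \cite{AS} it gives a non-zero holomorphic cusp form $F$ of weight $(k,2)$ and paramodular level $N$, with the same eigenvalues. It is new because $\Pi$ has no paramodular vector of smaller level. Comparing the coefficients of $p^{-s}$ and $p^{-2s}$ in \eqref{eq:euler} gives \eqref{eq:hecke}.

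Finally, $\Lambda(s+\frac{k-1}2,F)$ is a constant multiple of the completed $L$-function of $\pi$, whose conductor over $\Q$ is $N$. Its root number is $\prod_{p\mid N}\epsilon_p$, because
\[
\epsilon(\tfrac12,\pi_\infty)=(-1)^{k-1}=-1=\prod_{p\mid N}\eta_p(-1).
\]
So the functional equation of $\pi$ \cite{JL} is the one stated for $F$.\qed

\section{\bf Non-vanishing of the period}\label{sec:period}

It remains to prove Theorem~\ref{thm:period}. The first lemma relates $\ell$ to $Z$, and the second supplies the local vectors.

\begin{lem}\label{lem:hecke}
Let $\Phi$ be a smooth function on $[G]$ of integral zero, rapidly decreasing together with all its right derivatives. Suppose that it is fixed by a principal congruence subgroup of $G(\widehat\Z)$ of level $M$, and let $q\nmid M$ be a prime. If $\ell(g\Phi)=0$ for all $g\in G(\Q_q)$, then
\[
Z(s,\Phi)+Z(s,w\Phi)\longrightarrow0\qquad\text{as }s\to0^+.
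\]
\end{lem}

\begin{proof}
Let $T$ be the Hecke operator at $q$, that is, the sum of the translations by the $q+1$ elements $\mat qj01$, $0\le j<q$, and $\mat100q$ of $G(\Q_q)$. We use only that $\ell(P(T)\Phi)=0$ for all polynomials $P$.

Translations by $w\in G(\Q)$ and by $a(\widehat\Z^\times)$ preserve $\ell$, and they commute with $T$ on $G(\Z_q)$-invariant functions. Those by $a(\widehat\Z^\times)$ also preserve $Z$. So we may replace $\Phi$ by the average of $\Phi+w\Phi$ over $a(\widehat\Z^\times)$. Now $\Phi$ is fixed by $w$ and by $a(\widehat\Z^\times)$, and we must show that $Z(s,\Phi)\to0$. As $\A^\times=\Q^\times\times\R_{>0}\times\widehat\Z^\times$ and $wa(y)w=a(1/y)$, we have
\begin{equation}\label{eq:classical}
\ell(\Phi)=2\int_1^\infty\Phi(a(y))\frac{dy}y,\qquad
Z(s,\Phi)=\int_0^\infty c(y)\,y^s\frac{dy}y .
\end{equation}
Here $c(y)=M^{-1}\int_0^M\Phi(n(x)a(y))\,dx$, with $x$ and $y$ real, is the constant term of $\Phi$.

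Define polynomials $P_m$ by $P_m(\alpha+\alpha')=q^{-m}(\alpha^m+\alpha'^m)$ for $\alpha\alpha'=q$, and put $\Phi_m=P_m(T)\Phi$. These functions have the same invariance properties as $\Phi$. On constant terms, $T$ acts by $c(y)\mapsto q\,c(y/q)+c(qy)$. This is a sum of two commuting operators with product $q$, so $\Phi_m$ has constant term
\begin{equation}\label{eq:cm}
c_m(y)=c(q^{-m}y)+q^{-m}c(q^my).
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{For each $\mathcal D$ in the enveloping algebra of $\mathfrak{sl}_2(\R)$, we have $\mathcal D\Phi_m\to0$ in $L^2([G])$.}

\smallskip
On the $G(\Z_q)$-invariant vectors, $T$ is self-adjoint of norm at most $q+1$. By strict convexity of the norm, every element of $G(\Z_q)a(q)G(\Z_q)$ acts by $\pm1$ on an eigenvector of eigenvalue $\pm(q+1)$. This double coset generates $G(\Q_q)$. So such an eigenvector is fixed by $\SL_2(\Q_q)$, and hence by $\SL_2(\A)$, by strong approximation. Its average over $a(\widehat\Z^\times)$ is then constant. It is therefore orthogonal to $\mathcal D\Phi$, which is $a(\widehat\Z^\times)$-invariant and has integral zero.

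Thus the spectral measure of $\mathcal D\Phi$ is carried by the open interval $(-q-1,q+1)$. There $|\alpha|,|\alpha'|<q$, so $|P_m|\le2$ and $P_m\to0$ pointwise. As $\mathcal D\Phi_m=P_m(T)\mathcal D\Phi$, the claim follows by dominated convergence.

\smallskip
Let $\delta_m$ be the $L^2$-Sobolev norm of order $3$ of $\Phi_m$, so that $\delta_m\to0$. For $y\ge1$, the left translate by $n(x)a(y)$ of a fixed small ball in $G(\R)$ maps to the quotient of level $M$ with fibres of size $O(y)$. By Sobolev's inequality, $\Phi_m$ and its first right derivatives are therefore $O(\delta_my^{1/2})$ at $n(x)a(y)$. Now $\partial/\partial x$ is $y^{-1}$ times the right derivative along $\mat0100$. Hence
\begin{equation}\label{eq:sobolev}
c_m(y)\ll\delta_m\,y^{1/2},\qquad \Phi_m(a(y))-c_m(y)\ll\delta_m\,y^{-1/2}\qquad(y\ge1),
\end{equation}
with constants independent of $m$.

Put $C(y)=\int_y^\infty c(t)\,dt/t$, which decreases rapidly as $y\to\infty$. From \eqref{eq:classical}, \eqref{eq:cm} and the second bound in \eqref{eq:sobolev} we get
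\[
0=\tfrac12\,\ell(\Phi_m)=C(q^{-m})+q^{-m}C(q^m)+O(\delta_m).
\]
So $C(q^{-m})\to0$. By \eqref{eq:cm} and the first bound in \eqref{eq:sobolev}, used for $1\le y\le q$, we also have $c(t)\to0$ as $t\to0$. Together these give $C(y)\to0$ as $y\to0$. Integrating by parts, we conclude that
\[
Z(s,\Phi)=s\int_0^\infty C(y)\,y^{s-1}dy\longrightarrow0\qquad\text{as }s\to0^+.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:vector}
Suppose that $v=\infty$, or that $v$ is finite and $\pi_v$ is not distinguished. Then there is a $W\in\pi_v$ with $\beta_v(W)=1$ and $\beta_v(wW)=0$.
\end{lem}

\begin{proof}
We first check that $\beta_v$ is not $G(\Q_v)$-invariant. At every finite place $\beta_v\neq0$, since the Kirillov model contains $C_c^\infty(K_v^\times)$. So for finite $v$ this follows from the hypothesis.

At infinity, the minimal $\mathrm U(2)$-type is $\Sym^{2k-2}\otimes\det^{1-k}$. Its vector of weight zero, $W_0$, can be scaled so that
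\[
W_0(a(t))=|t|^kK_0\big(4\pi|t|/\sqrt{|D|}\big)>0\qquad(t\in\R^\times),
\]
where $K_0$ is the Bessel function (\cite[Section~6]{JL}; see also \cite[Section~2.3]{Na}). Thus $\beta_\infty(W_0)>0$. The element $w$ fixes the middle monomial in $\Sym^{2k-2}$ and has determinant $-1$. As $k$ is even, $wW_0=-W_0$. So $\beta_\infty$ is not invariant.

Now $\beta_v$ is invariant under the upper triangular subgroup of $G(\Q_v)$, and $W\mapsto\beta_v(wW)$ is invariant under the lower triangular subgroup. These subgroups generate $G(\Q_v)$. The two linear forms are therefore linearly independent, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
By \eqref{eq:p0} we have $p_0\notin S$. Let $\Sigma$ consist of $S$, $p_0$ and the primes dividing $N$. Choose local vectors as follows.
\begin{itemize}
\item At $p_0$, let $W_{p_0}$ be the vector given by Lemma~\ref{lem:vector}.
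\item For $v\in S$, take $W$ from Lemma~\ref{lem:vector} and put $W_v=W+r_vW$. Then $r_vW_v=W_v$, and $\beta_v(W_v)=1$ by \eqref{eq:refl}.
\item At the other $v\in\Sigma$, take any $W_v$ with $\beta_v(W_v)=1$.
\item Outside $\Sigma$, take the normalised spherical vector.
\end{itemize}
Let $f\in\pi$ have Whittaker function $\prod_vW_v$. By \eqref{eq:asai},
\[
Z(s,f)+Z(s,wf)=\frac{L^\Sigma(1+s,\As\pi)}{\zeta^\Sigma(2+2s)}
\Big(\prod_{v\in\Sigma}Z_v(s,W_v)+\prod_{v\in\Sigma}Z_v(s,wW_v)\Big).
\]
As $s\to0^+$, the first product tends to $1$. The second tends to $0$, because of its factor at $p_0$. By Theorem~\ref{thm:shahidi}, the left side does not tend to $0$.

The restriction of $f$ to $[G]$ decreases rapidly with all its derivatives, and it has integral zero by \eqref{eq:p0}. Take a prime $q\notin\Sigma$. By Lemma~\ref{lem:hecke} there is a $g\in G(\Q_q)$ with $\ell(gf)\ne0$. Since $q\notin S$, the vector $gf$ is still fixed by every $r_v$.
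\end{proof}

\begin{rem}
Theorem~\ref{thm:period} holds for both reflections at every place of $S$. This is why we never had to determine which extension of $\pi_v$ has the generic, or the holomorphic, lift. No explicit Schwartz function is needed at any place, and $2$ and the ramified primes need no separate treatment.
\end{rem}

\end{document}
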